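\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sg}{\operatorname{Sing}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{voi}[thm]{}

\begin{document}

\title[Equivalence of the equiresolution conditions]{A short proof of the equivalence of the algorithmic equiresolution conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14E15, 14D99}
\keywords{Resolution algorithm, equiresolution, basic object, infinitesimal family}

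\begin{abstract}
Nobile introduced four conditions, called (A), (F), (C) and (E), expressing that a resolution algorithm in characteristic zero resolves the members of a family of basic objects simultaneously. We give a short proof of his theorem that they agree over a regular base. A single induction compares the algorithm on the total space, on a fiber and on the infinitesimal neighborhoods of that fiber. The proof applies to each fiber separately and shows that one infinitesimal neighborhood, of explicit order, suffices. Two details of the original definitions must be adjusted, as we show by examples.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic zero there are several algorithms that resolve singularities by blowing up the maximum locus of an invariant (\cite{BM}, \cite{BEV}, \cite{EV}, \cite{W}). Given a family, such an algorithm can be run on the total space or on a fiber, and one wants to know when the two processes match. Encinas, Nobile and Villamayor \cite{EN} answered this for families of ideals over a reduced base. Nobile \cite{NE} then defined algorithmic equiresolution over an artinian ring. He later gave a variant of that theory in \cite{ND}.

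In \cite{N} Nobile compares four conditions on a family of basic objects over a regular scheme $T$, for the algorithm of \cite{EV} and \cite{BEV}. Condition (A) asks that the centers of the total space be smooth over $T$ and that the fibers have no extra singular points. Conditions (F) and (C) ask that the resolution functions, respectively the centers, restrict to those of the fibers. Condition (E) asks that all the induced infinitesimal families be equisolvable. His main theorem \cite[6.10]{N} says that the four are equivalent.

His proof deduces the equivalence of the first three from the transversality theorem \cite[Theorem 6.4]{EN}. It then treats (E)$\Rightarrow$(C) and (A)$\Rightarrow$(E) by two separate double inductions. These use completion of the base, the local criterion of flatness, the gluing theorem of \cite{NE}, and two comparisons of coefficient ideals \cite[5.5, 5.6]{N} that rest on generic smoothness.

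The purpose of this paper is to prove the theorem without any of these tools. From resolution theory we quote only the description and basic properties of the algorithm for a single object. The proof rests on two remarks. First, the relative and absolute coefficient ideals are equivalent for \emph{every} family. Hence the algorithm can be run on the total space, on a fiber and on its thickenings with the same auxiliary objects. Second, these computations can then diverge in only one way: some ideal has larger order on the fiber than on the total space. If this never happens, all four conditions hold. If it happens, all four fail.

The statement printed in \cite{N} needs two corrections. Condition (E) cannot detect a blowing-up whose center misses a fiber, so such steps must be disregarded in the other conditions, or else excluded by hypothesis. Also, in (C) the last blowing-up, like the earlier ones, must be required to commute with passage to the fiber. Example \ref{E:two} shows that the theorem is false otherwise. Every implication between the printed conditions that is not refuted by that example follows from Theorem \ref{T:main}.

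Several ingredients are known. The comparison of resolution functions in Proposition \ref{P:key} is the theorem of \cite{EN} just mentioned, as corrected in \cite[2.17]{N}; we prove it again in the course of the induction. Lemma \ref{L:coef} is a form of the observation of Bierstone and Milman that derivatives in one transversal direction suffice to define a coefficient ideal \cite[4.4]{BMF}. The pointwise description of the invariant and the treatment of the zero ideal also follow their practice. Relative derivatives are used for their compatibility with base change in \cite{NE} and, in logarithmic form, in \cite{ATW}. Jumps of order are detected on a high infinitesimal neighborhood in \cite[6.3]{N}.

Section \ref{S:alg} recalls the algorithm and Section \ref{S:fam} the elementary properties of families. The conditions are defined in Sections \ref{S:AFC} and \ref{S:E}. Section \ref{S:comp} contains the induction, and the theorem is deduced in Section \ref{S:eq}, together with the numerical criterion $(\tau)$. Section \ref{S:iv} concerns ideals and varieties.

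\section{The algorithm}\label{S:alg}

\begin{voi}\label{V:basic}
{\it Basic objects.} Regular schemes are taken in the class on which the algorithm is defined (\cite[\S 8]{BEV}, \cite[1.2]{N}). Its members are equidimensional schemes over a field $k$ of characteristic zero with enough $k$-derivations; smooth varieties are the main example. We write $\nu_x(I)$ for the order of an ideal at $x$ and $I(Y)$ for the ideal of a subscheme $Y$. If $Y$ is regular, then $I\subseteq I(Y)^m$ if and only if $I$ has order at least $m$ at every point of $Y$.

A \emph{basic object} $B=(W,I,b,E)$ consists of a regular scheme, a coherent ideal, a positive integer and a sequence of labeled regular hypersurfaces with normal crossings. We allow $I$ to vanish on a component of $W$, where its order is $\infty$. Put $\sg(B)=\{x:\nu_x(I)\ge b\}$. A \emph{permissible center} is a regular closed subscheme of $\sg(B)$ having normal crossings with $E$. If $W_1\to W$ is its blowing-up, with exceptional divisor $H$, the transform of $B$ has ideal $I(H)^{-b}I\cO_{W_1}$, and $H$ is appended to the strict transform of $E$. Blowing up a component of $W$ erases it. A step with empty center is called \emph{idle}.

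Along a sequence of transforms $B_j=(W_j,I_j,b,E_j)$ we have $I_j=M_j\bar I_j$. Here $\bar I_j$ is the proper transform of $I$, obtained by dividing at each step by the largest possible power of the exceptional ideal, and $M_j$ is a monomial in the exceptional hypersurfaces.

Let $\Delta(I)$ be generated by $I$ and the first derivatives of its sections. The coefficient ideal and the homogenized ideal of \cite{W} are
$$\cC(I)=\sum_{j<b}\Delta^j(I)^{b!/(b-j)},\qquad \cH(I)=\sum_{j<b}\Delta^j(I)\,\Delta^{b-1}(I)^j .$$
Put $\cH B=(W,\cH(I),b,E)$. For a regular hypersurface $Z$ transversal to $E$ put $B_Z=(Z,\cC(I)|_Z,b!,E|_Z)$. Such a $Z$ is \emph{adapted} to $B$ if $I(Z)\subseteq\Delta^{b-1}(I)$.
\end{voi}

\begin{voi}\label{V:weights}
{\it Equivalence.} Fix a sequence of blowing-ups, open restrictions and products with ${\bf A}^1$, starting at $(W,E)$, and a point $y$ of its last scheme. Say that an ideal $K$ on $W$ \emph{has weight} $m\geq 1$ if the centers are permissible for $(W,K,m,E)$ and $y$ is singular for the last transform. Every ideal has every weight $m\le 0$. Two objects $(W,K,m,E)$ and $(W,K',m',E)$ are \emph{equivalent} if, for every sequence and every $y$, the ideal $K$ has weight $m$ exactly when $K'$ has weight $m'$.

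The following rules are standard \cite[\S 3]{BMF}. Subideals and sums of ideals of weight $m$ have weight $m$. Weights add under products. A power $K^e$ has weight $em$ if and only if $K$ has weight $m$. Finally, if $K$ has weight $m$, then $\Delta(K)$ has weight $m-1$; this is Giraud's lemma \cite[6.6]{EV}. In particular $B$ and $\cH B$ are equivalent.
\end{voi}

\begin{voi}\label{V:alg}
{\it Resolution functions.} The algorithm of \cite{EV} and \cite{BEV} attaches to $B$ a permissible sequence $B=B_0\leftarrow\cdots\leftarrow B_r$ with $\sg(B_r)=\emptyset$, and functions $g_i$ on $W_i$ taking finitely many values. The center $C_i$ is the maximum locus of $g_i$, and $g_i(x)=0$ if and only if $x\notin\sg(B_i)$. Moreover:
\begin{itemize}
\item[(P1)] The algorithm commutes with open restriction, up to idle steps. Equivalent objects have the same resolution functions \cite[12.5]{BEV}.
\item[(P2)] $g_{i+1}=g_i$ on $W_i\setminus C_i$, regarded as an open subset of $W_{i+1}$.
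\end{itemize}
An \emph{initial segment} for $B$ is a beginning of this sequence, possibly with idle steps inserted. The \emph{stratum} of $g_i$ at $x\in\sg(B_i)$ is the reduced germ at $x$ of $\{g_i=g_i(x)\}$. By (P2) it is the germ of the first center $C_j$, $j\ge i$, that contains $x$. In particular it is permissible.

A nonzero value of $g_i$ is a finite word. It consists of pairs in ${\bf Q}_{>0}\times{\bf N}$, followed by one final letter, which is either $\infty$ or a monomial letter. Words are ordered lexicographically, with $0<\text{monomial letters}<\text{pairs}<\infty$. They are unchanged by a product with ${\bf A}^1$, so values in different dimensions are compared as in \cite[2.14]{N}.
\end{voi}

\begin{voi}\label{V:rec}
{\it The recursion.} Let $x\in\sg(B_i)$, let $x_j\in W_j$ be its images, and put $a=\nu_x(\bar I_i)$. The value $g_i(x)$ and the stratum $Y$ at $x$ are as follows.

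\smallskip
(i) If $a=\infty$, then $g_i(x)=\infty$ and $Y=W_i$.

\smallskip
(ii) If $a=0$, then $g_i(x)$ is a monomial letter. It depends only on $b$ and on the labels and exponents in $M_i$ of the hypersurfaces through $x$. It selects some of these hypersurfaces, and $Y$ is their intersection.

\smallskip
(iii) Let $0<a<\infty$. For $j\le i$ let $p$ be the first index with $\nu_{x_p}(\bar I_p)=\nu_{x_j}(\bar I_j)$, and call a member of $E_j$ \emph{old} if it is the strict transform of a member of $E_p$. Let $t_j$ be the pair formed by $\nu_{x_j}(\bar I_j)/b$ and the number of old hypersurfaces through $x_j$. Let $s$ be the first index with $t_s=t_i$, and let $H_1,\dots,H_e$ be the old hypersurfaces through $x_s$. Near $x_s$ define $B''=(W_s,I'',b'',E'')$ by
\begin{equation}\label{comp}
I''=J+\sum_{l=1}^e I(H_l)^{b''},\qquad
(J,b'')=\begin{cases}(\bar I_s,\ a)&\text{if } a\ge b,\\
(\bar I_s^{\,b-a}+M_s^a,\ a(b-a))&\text{if } a<b,\end{cases}
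\end{equation}
where $E''$ consists of the members of $E_s$ that are not old. Then $\nu_{x_s}(I'')=b''$, and $B''$ has an adapted hypersurface through $x_s$.

Let $Z$ be any such hypersurface and put $B^*=B''_Z$; by (P1) an equivalent object serves equally well. Over a small neighborhood of $x_s$, the centers $C_s,\dots,C_{i-1}$ are permissible for $B''$ and form an initial segment for $B^*$. Index the transforms of these objects by $j=s,\dots,i$. Then $\sg(B^*_j)=\sg(B''_j)$. This set contains $x_j$ and lies in the strict transforms of $H_1,\dots,H_e$, and on it
$$g_j=(t_i,g_j^*).$$
Finally, $Y$ is also the stratum of $g_i^*$ at $x$.

\smallskip
In all cases $g_i(x)$ determines $a$, so $\bar I_i\subseteq I(Y)^a$. An infinite power of an ideal is understood to be zero.

In the references, $p$ and $s$ are defined through the maxima of the order and of $t_j$. This gives the same rule: by (P2) one may wait until $x$ lies in a center, and a step at which the value at $x_j$ is not maximal is an isomorphism near $x_j$. The references also treat separately the components of codimension one of the maximum locus of $t_j$. For us this is the case in which the ideal of $B^*$ is zero.
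\end{voi}

\section{Families of basic objects}\label{S:fam}

\begin{voi}\label{V:fam}
Let $W\to T$ be a smooth morphism of noetherian ${\bf Q}$-schemes and let $o\in T$ be a point, not necessarily closed. A superscript $o$ denotes the fiber over $o$. A superscript $(n)$ denotes the pull-back to $\Spec(\cO_{T,o}/\fm_o^{n+1})$.

Elements of $\cO_{W,x}$ are \emph{relative parameters} if they restrict to part of a regular system of parameters of the fiber through $x$. A closed subscheme $Y$ is smooth over $T$ at $x$ if and only if $I(Y)_x$ is generated by relative parameters. \emph{Relative} normal crossings and transversality are defined like the usual notions, using relative parameters.

A \emph{family} is a tuple $\cB=(W\to T,I,b,E)$ in which $E$ has relative normal crossings. Its fiber $B^o$ is a basic object. If $T$ is regular, so is its \emph{total object} $B=(W,I,b,E)$. If $Y$ has relative normal crossings with $E$, the usual charts show that the blowing-up of $Y$ is smooth over $T$, that the new $E$ has relative normal crossings, and that both commute with base change.

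A center $Y$ is \emph{permissible} for $\cB$ at $x\in Y^o$ if it has relative normal crossings with $E$ at $x$, the order $\nu$ of $I^o$ along the germ $Y^o$ is at least $b$, and $I_x\subseteq I(Y)_x^{\nu}$ (compare \cite[2.7]{N}). Then $Y^{(n)}$ is permissible for $\cB^{(n)}$. We use this notion only at points over $o$, and we regard the transforms of $\cB$ as families near that fiber.
\end{voi}

\begin{voi}\label{V:rel}
Using only derivations over $T$ we obtain operations $\Delta_T$, $\cC_T$ and $\cH_T$, which commute with base change. They define the families $\cH\cB=(W\to T,\cH_T(I),b,E)$ and, for a hypersurface $Z$ smooth over $T$ and relatively transversal to $E$,
$$(\cH\cB)_Z=(Z\to T,\ \cC_T(\cH_T(I))|_Z,\ b!,\ E|_Z).$$
Such a $Z$ is \emph{adapted} to $\cB$ if $I(Z)\subseteq\Delta_T^{b-1}(I)$.
\end{voi}

\begin{lem}\label{L:el}
Let $Y\subseteq W$ be smooth over $T$ at $x\in Y^o$. The following statements hold for germs at $x$.
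\begin{itemize}
\item[(a)] If $J\subseteq I(Y)^a$ and $\nu_x(J)=a<\infty$, then $\nu_x(J^o)=a$.
\item[(b)] Suppose $Y^o$ has normal crossings with $E^o$. Then $Y$ has relative normal crossings with $E$ if and only if every member of $E$ containing $Y^o$ contains $Y$.
\item[(c)] Suppose $Y$ has relative normal crossings with $E$ and $Y^o\subseteq\sg(B^o)$. Let $I=M\bar I$, with $M$ a monomial in the members of $E$, and let $a$ be the order of $\bar I^o$ along $Y^o$. Then $Y$ is permissible if and only if $\bar I\subseteq I(Y)^a$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $y_1,\dots,y_c$ be relative parameters generating $I(Y)$. An element of $J$ of order $a$ has the form $\sum_{|\alpha|=a}u_\alpha y^\alpha$ with some $u_\alpha$ a unit. Its restriction to the fiber has order $a$.

(b) Necessity is clear. Conversely, choose parameters on the fiber exhibiting the normal crossings. Lift the equation of each $H^o$ to an equation of $H$, and lift the remaining generators of $I(Y^o)$ to $I(Y)$. By hypothesis the lifts of all the generators of $I(Y^o)$ lie in $I(Y)$. They generate it, by the flatness of $Y$ and Nakayama's lemma.

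(c) Let $m$ be the order of $M^o$ along $Y^o$. The graded ring of $I(Y)$ is a polynomial ring over $\cO_Y$. The initial form of $M$ in it is a monomial of degree $m$ times a product of relative parameters of $Y$, so it is not a zero divisor. Hence $M\bar I\subseteq I(Y)^{m+a}$ if and only if $\bar I\subseteq I(Y)^a$.
\end{proof}

By (c) and induction, along a permissible sequence of families the factorization $I_j=M_j\bar I_j$ commutes with passage to the fiber and to its infinitesimal neighborhoods.

\section{Three notions of algorithmic equiresolution}\label{S:AFC}

\begin{voi}\label{V:setup}
Let $\cB$ be a family over a regular scheme $T$ and let $o\in T$. Consider the algorithmic resolutions
$$B=B_0\leftarrow\cdots\leftarrow B_r,\qquad B^o=B^o_0\leftarrow\cdots\leftarrow B^o_{r_o},$$
with centers $C_i$, $C_i^o$ and functions $g_i$, $g_i^o$. A step of the first is \emph{idle at $o$} if its center has no point over $o$. The images in $W$ of these centers are closed and miss the fiber. By (P1), removing them from $W$ deletes exactly these steps. In the next definition we suppose that this has been done, and we renumber.
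\end{voi}

\begin{Def}\label{D:AFC}
Consider the following conditions.
\begin{itemize}
\item[$(A_o)$] Each $C_i$ is smooth over $T$ at its points over $o$. For $0\le i\le r$, every point over $o$ at which the restriction of $I_i$ to the fiber has order at least $b$ lies in $\sg(B_i)$.
\item[$(F_o)$] $r=r_o$ and, for $i<r$, the object $B_i^o$ is the fiber of $B_i$ and $g_i^o$ is the restriction of $g_i$.
\item[$(C_o)$] $r=r_o$ and, for $i<r$, the scheme $C_i^o$ is the fiber of $C_i$ and the blowing-up $W^o_{i+1}\to W^o_i$ is the fiber of $W_{i+1}\to W_i$.
\end{itemize}
Conditions (A), (F) and (C) ask that these hold for every $o\in T$.
\end{Def}

\begin{rem}\label{R:strict}
This differs from \cite[3.2, 3.4, 3.5]{N} in two respects.

(a) Those definitions also demand that no step be idle at any point. In (A) the centers must map onto $T$, and in (F) and (C) the sequences are compared without deletions. We call these the \emph{strict} forms of the conditions. (In \cite[3.11]{N}, however, (A) is used in our sense.)

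(b) In \cite{N}, condition (C) mentions only the centers, and the statement about the blowing-ups is derived from it in \cite[2.24]{N}. That derivation is not valid. For $i<r-1$ the statement is needed in order to formulate (C) at the next step, so all we have added is the case $i=r-1$.
\end{rem}

\begin{exa}\label{E:two}
Take $b=1$ and $E=\emptyset$. The algorithm resolves the ideal of a regular connected subscheme in one step, by blowing it up.

(a) Let $T=\Spec k[u]$, $W=\Spec k[u,x]$ and $I=(ux-1)$. The center is smooth over $T$, and (A) holds. So does (E), by Theorem \ref{T:main}. But the center misses the fiber $u=0$, so all three strict conditions fail.

(b) Let $T=\Spec k[u,v]$ and $W={\bf P}^2_T$, and let $I$ be the ideal of $C=\{z=0,\ ux=vy\}$. The scheme $C$ is the blowing-up of $T$ at the origin. Its fiber is a reduced line over the origin and a reduced point elsewhere. Thus $r=r_o=1$ and $C_0^o$ is the fiber of $C_0=C$ for every $o$, which is condition (C) as printed in \cite{N}. But $C$ is not flat over $T$. So (A) fails, and with it (F) and (E).
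\end{exa}

\section{Condition (E)}\label{S:E}

\begin{voi}\label{V:lift}
Let $S=\{o\}$ be the spectrum of an artinian local ${\bf Q}$-algebra. Let $\cB_0\leftarrow\cdots\leftarrow\cB_i$ be a permissible sequence of families over $S$, with centers $D_j$, whose fiber is an initial segment for $B^o_0$. Let $x\in\sg(B_i^o)$.

A \emph{lift} at $x$ is a germ $D$ of a permissible center for $\cB_i$ whose fiber is the stratum of $g_i^o$ at $x$, and which obeys the rule \ref{V:rec} over $S$. This means the following, according to the case in which the fiber falls.
\begin{itemize}
\item[(i)] $D=W_i$.
\item[(ii)] $D$ is the intersection of the members of $E_i$ selected by $g_i^o(x)$.
\item[(iii)] Take $a$, $s$ and the old hypersurfaces from the fiber, and define a family $\cB''$ by \eqref{comp}. There is an adapted hypersurface $Z$ through $x_s$ such that, over a neighborhood of $x_s$, the centers $D_s,\dots,D_{i-1},D$ form a permissible sequence for $\cB''$, for $\cH\cB''$ and for $\cB^*=(\cH\cB'')_Z$, and $D$ is a lift at $x$ for $\cB^*$.
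\end{itemize}
\end{voi}

\begin{Def}\label{D:E}
A family over $S$ is \emph{algorithmically equisolvable} if the algorithmic resolution of its fiber is the fiber of a permissible sequence whose centers are lifts at all their points. A family $\cB$ over any base $T$ satisfies $(E_o)$ if $\cB^{(n)}$ is algorithmically equisolvable for every $n\ge0$. It satisfies (E) if this holds for every $o\in T$.
\end{Def}

\begin{rem}
Equisolvability is the conjunction of the conditions ${\mathcal E}_j$ of \cite[4.7--4.9]{N}, read point by point. There are three differences of presentation.

(a) On a component of codimension one, \cite{N} asks that $\Delta_S^{b''-1}(I'')$ define a permissible center $D$ for $\cB''$. If a hypersurface $D=V(z)$ is permissible for $\cB''$, then $I''\subseteq(z^{b''})$, and equality holds because the fiber has order $b''$. Then $\Delta_S^{b''-1}(I'')=(z)$, $Z=D$, and the ideal of $\cB^*$ is zero. So that requirement is our (iii) followed by (i).

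(b) In \cite{N} all the requirements on $\cB^*$ are imposed as soon as $\cB^*$ appears. Every step in the resolution of the fiber of $\cB^*$ is a step in the resolution of $B^o$, so the total list of requirements is the same.

(c) By \cite{NE} the choice of $Z$ is irrelevant. We do not need this fact. When we assume (E) we use one choice, and when we prove (E) we do so for all choices.
\end{rem}

\section{Comparison of a family with its fiber}\label{S:comp}

In this section $T$ is regular and $o\in T$ is fixed.

\begin{lem}\label{L:coef}
Let $\cB$ be any family over $T$, and let $Z$ be a hypersurface smooth over $T$ and relatively transversal to $E$. Near each point of $Z$, the total object of $(\cH\cB)_Z$ is equivalent to $B_Z$.
\end{lem}

\begin{proof}
Both ideals lie between $\cC_T(I)|_Z$ and $\cC(\cH(I))|_Z$. Fix a sequence starting at $Z$ and a point as in \ref{V:weights}, and suppose that $\cC_T(I)|_Z$ has weight $b!$. It suffices to show that $\cC(\cH(I))|_Z$ has weight $b!$. By assumption $K_l=\Delta_T^l(I)|_Z$ has weight $b-l$ for all $l$.

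Let $z$ be an equation of $Z$ and $\partial$ a derivation over $T$ with $\partial z=1$. The $k$-derivations of $W$ are generated by $\partial$ and the derivations $\delta$ with $\delta z=0$. Such a $\delta$ induces a derivation of $Z$, and $[\partial,\delta]$ again kills $z$. Moving the factors $\partial$ to the right in a product of derivations, we get
$$\Delta^j(I)|_Z\subseteq\sum_{l\le j}\Delta^{j-l}(K_l).$$
So $\Delta^j(I)|_Z$ has weight $b-j$ for all $j$. By the Leibniz rule, $\Delta^j(\cH(I))$ lies in a sum of products $\prod_q\Delta^{j_q}(I)$ with $\sum_q(b-j_q)=b-j$. Hence its restriction to $Z$ has weight $b-j$, and the lemma follows.
\end{proof}

\begin{voi}\label{V:hist}
A \emph{common history} of $\cB$ is an initial segment $B_0\leftarrow\cdots\leftarrow B_i$ for $B$ such that:
\begin{itemize}
\item[(1)] each center $C_j$ has relative normal crossings with $E_j$ at its points over $o$;
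\item[(2)] the fibers $C_j^o$ of the centers form an initial segment for $B^o$;
\item[(3)] $g_j=g_j^o$ on $C_j^o$ for $j<i$.
\end{itemize}
By (3), at each point of $C_j^o$ the order of $\bar I_j$ along $C_j$ equals that of $\bar I_j^o$ along $C_j^o$. By Lemma \ref{L:el}(c) and induction on $j$, a common history is therefore a permissible sequence of families $\cB_j$. In particular lifts for $\cB_i^{(n)}$ are defined.

For a value $\gamma$ of a resolution function we define an integer $N(b,\gamma)$. If $\gamma$ is $0$ or a single letter, put $N(b,\gamma)=b$. If $\gamma=((a/b,e),\gamma^*)$, put
$$N(b,\gamma)=\max\{a,\ N(b''!,\gamma^*)\},$$
where $b''$ is obtained from $a$ and $b$ as in \eqref{comp}.
\end{voi}

\begin{pro}\label{P:key}
Consider a common history of length $i$ and a point $x\in\sg(B_i^o)$. If $x\in\sg(B_i)$, let $Y$ be the stratum of $g_i$ at $x$. Then one of the following holds.
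\begin{itemize}
\item[(a)] $g_i(x)=g_i^o(x)$. The germ $Y$ is permissible for $\cB_i$, and its fiber is the stratum of $g_i^o$. For every $n$, the germ $Y^{(n)}$ is a lift at $x$, whichever adapted hypersurfaces are chosen, and there is no other lift.
\item[(b)] $g_i(x)<g_i^o(x)$. Either $x\notin\sg(B_i)$, or $Y$ is not smooth over $T$ at $x$. For $n\ge N(b,g_i(x))$ there is no lift at $x$ for $\cB_i^{(n)}$.
\end{itemize}
In particular $g_i\le g_i^o$ on the whole fiber.
\end{pro}

\begin{proof}
The last assertion follows because both functions vanish off $\sg(B_i^o)$. We use induction on the dimension of the fiber. Put $a=\nu_x(\bar I_i)$ and $a^o=\nu_x(\bar I_i^o)$, so that $a\le a^o$. The monomials $M_i$ and $M_i^o$ have the same order at $x$, so $x\in\sg(B_i)$ if $a=a^o$. In dimension zero only the first two cases below occur.

\smallskip
{\it Case 1: $a<a^o$.} We prove (b). Either $g_i(x)=0$, or its first letter is smaller than that of $g_i^o(x)$. If $x\in\sg(B_i)$, then $\bar I_i\subseteq I(Y)^a$, and Lemma \ref{L:el}(a) shows that $Y$ is not smooth over $T$ at $x$. If $D$ is a lift for $\cB_i^{(n)}$, then $\bar I_i^{(n)}\subseteq I(D)^{a^o}$ by Lemma \ref{L:el}(c). Therefore, in $\cO_{W_i,x}$,
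$$\bar I_i\subseteq\fm_x^{a+1}+\fm_o^{n+1}\cO_{W_i,x}\subseteq\fm_x^{a+1}+\fm_x^{n+1}.$$
Since $\bar I_i$ has order $a$, this forces $n<a\le N(b,g_i(x))$.

\smallskip
{\it Case 2: $a=a^o\in\{0,\infty\}$.} Rules (i) and (ii) of \ref{V:rec} give the same value on the total space and on the fiber. On both, the stratum is the whole space or the intersection of the same hypersurfaces. The germ $Y$ is permissible by Lemma \ref{L:el}(c), and $Y^{(n)}$ is the only germ allowed by \ref{V:lift}. So (a) holds.

\smallskip
{\it Case 3: $0<a=a^o<\infty$.} The orders of $\bar I_j$ and $\bar I_j^o$ at $x_j$ agree for all $j\le i$, by descending induction. Indeed, if $x_j\in C_j$ this follows from \ref{V:hist}(3), and otherwise they equal the orders at $x_{j+1}$. So the total space and the fiber have the same old hypersurfaces, the same pairs $t_j$ and the same index $s$. Formula \eqref{comp} thus defines a family $\cB''$ near $x_s$ which induces the objects attached to $B$, to $B^o$ and to every $\cB^{(n)}$.

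Every adapted hypersurface of $(\cB'')^{(n)}$ through $x_s$ extends to one of $\cB''$. To see this, lift its equation to $\Delta_T^{b''-1}(I'')$; smoothness and transversality are checked on the fiber. Taking $n=0$, we see that $\cB''$ has adapted hypersurfaces. Let $Z$ be any of them. It is adapted to $B''$ as well, because $\Delta_T\subseteq\Delta$.

Put $\cB^*=(\cH\cB'')_Z$. By Lemma \ref{L:coef}, applied over $T$ and over $k(o)$, the total object and the fiber of $\cB^*$ can be used in \ref{V:rec}(iii) for $B$ and for $B^o$. Hence, over a small neighborhood of $x_s$ and for $s\le j\le i$,
\begin{equation}\label{tails}
g_j=(t_i,g_j^*)\ \text{ on }\sg(B_j^*),\qquad g_j^o=(t_i,g_j^{*o})\ \text{ on }\sg(B_j^{*o}).
\end{equation}
Both sets contain $x_j$, and the strata of $g_i$ and $g_i^o$ at $x$ are those of $g_i^*$ and $g_i^{*o}$. The centers $C_s,\dots,C_{i-1}$ form a common history of $\cB^*$: condition (2) comes from \ref{V:rec}(iii), condition (3) from \eqref{tails}, and condition (1) from Lemma \ref{L:el}(b). So the induction hypothesis applies to $\cB^*$. By \eqref{tails}, neither $g_i^*(x)$ nor the alternative that holds for $\cB^*$ depends on $Z$.

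Suppose (b) holds for $\cB^*$. Then $g_i(x)<g_i^o(x)$ and $Y$ is not smooth over $T$ at $x$. A lift for $\cB^{(n)}$ is a lift for $(\cB^*)^{(n)}$ for some choice of $Z$, and there is none when $n\ge N(b''!,g_i^*(x))$. So (b) holds for $\cB$.

Suppose (a) holds for $\cB^*$. Then $g_i(x)=g_i^o(x)$, and $Y$ is smooth over $T$ with the required fiber. Let $H\in E_i$ contain $Y^o$. If $H$ is old, it contains $Y$ by \ref{V:rec}(iii). Otherwise it induces a member of $E_i^*$, and it contains $Y$ because $Y$ has relative normal crossings with $E_i^*$. Since $\bar I_i\subseteq I(Y)^a$, parts (b) and (c) of Lemma \ref{L:el} show that $Y$ is permissible for $\cB_i$.

The centers $C_s,\dots,C_{i-1},Y$ lie in the successive singular sets of $B''$. The same is true for the total object of $\cH\cB''$, since $I''\subseteq\cH_T(I'')\subseteq\cH(I'')$. On the fiber, $I''$ and $\cH_T(I'')$ have order at most $b''$ near $x_s$, and permissible blowing-ups preserve this bound. So these centers are permissible for both $\cB''$ and $\cH\cB''$. Thus $Y^{(n)}$ is a lift for every choice of $Z$. Any lift is a lift for some $(\cB^*)^{(n)}$, and so equals $Y^{(n)}$. This proves (a).
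\end{proof}

\section{The equivalence of the conditions}\label{S:eq}

\begin{thm}\label{T:main}
Let $\cB$ be a family of basic objects over a regular scheme $T$. For each $o\in T$, conditions $(A_o)$, $(F_o)$, $(C_o)$ and $(E_o)$ are equivalent. They hold as soon as $\cB^{(N)}$ is algorithmically equisolvable, where $N$ is the largest of the numbers $N(b,\gamma)$ for $\gamma$ a value of one of $g_0,\dots,g_r$.

Consequently {\rm (A)}, {\rm (F)}, {\rm (C)} and {\rm (E)} are equivalent. The strict forms of {\rm (A)}, {\rm (F)} and {\rm (C)} are equivalent to one another, and to {\rm (E)} together with the surjectivity of all the maps $C_i\to T$.
\end{thm}

\begin{proof}
The second paragraph follows from the first and Remark \ref{R:strict}(a). Fix $o$ and delete the steps idle at $o$, so that every center meets the fiber. Let $i$ be the largest integer such that the first $i$ steps of the resolution of $B$ form a common history. Their fibers are the first $i$ steps of the resolution of $B^o$. By Proposition \ref{P:key}(a), for every $n$ the centers $C_0^{(n)},\dots,C_{i-1}^{(n)}$ are lifts at all their points, and each is the only possible continuation of the preceding ones.

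\smallskip
{\it If $i=r_o$, all four conditions hold.} In this case $\sg(B_i)$ misses the fiber, so $i=r$. This gives $(C_o)$, $(E_o)$ and the smoothness of the centers along the fiber. We have $g_j=g_j^o$ on the whole fiber, by descending induction on $j$. Both functions vanish for $j=r$. For $j<r$ they agree on $C_j^o$ by \ref{V:hist}(3), and elsewhere by (P2). This is $(F_o)$. Comparing the sets where the functions vanish gives the rest of $(A_o)$.

\smallskip
{\it If $i<r_o$, all four conditions fail.} Suppose first that alternative (a) of Proposition \ref{P:key} holds at every point of $C_i^o$. Then $i<r$. Since $C_i$ meets the fiber and $g_i\le g_i^o$, the two functions have the same maximum, and the points of $C_i$ over $o$ are exactly those of $C_i^o$. By (a), blowing up $C_i$ extends the common history, contrary to the choice of $i$.

So alternative (b) holds at some $x\in C_i^o$. Then $(F_o)$ fails, since $g_i(x)<g_i^o(x)$. The family $\cB^{(N)}$ is not equisolvable, since its $i$-th center would be a lift at $x$. Condition $(A_o)$ fails too. It would give $x\in\sg(B_i)$, and the stratum at $x$, being the germ of some center, would be smooth over $T$.

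Finally, suppose that $(C_o)$ holds. Then $x\in C_i$, so the stratum at $x$ is the germ of $C_i$. Let $c$ be its codimension. The preimage of $x$ in $W_{i+1}$ is a projective space of dimension $c-1$, and it is also the preimage of $x$ in $W_{i+1}^o$. Hence the regular scheme $C_i^o$ has codimension $c$ in $W_i^o$ at $x$. A set of $c$ generators of $I(C_i)_x$ restricts to generators of $I(C_i^o)_x$, so it consists of relative parameters. Thus $C_i$ is smooth over $T$ at $x$, contradicting (b).
\end{proof}

\begin{voi}
Let $c_i(o)$ be the number of geometric connected components of $C_i^o$. Condition $(\tau)$ asks that the sequence $(\max g_i^o,\,c_i(o))_{i<r_o}$ be locally constant on $T$. The counting argument of \cite{EN} and \cite[3.9]{N} now takes the following form.
\end{voi}

\begin{cor}\label{C:tau}
Suppose that $T$ is regular and connected and that every $C_i$ is proper over $T$. Then {\rm (A)}, {\rm (F)}, {\rm (C)}, their strict forms, {\rm (E)} and $(\tau)$ are all equivalent.
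\end{cor}

\begin{proof}
A nonempty scheme smooth and proper over $T$ maps onto $T$, and the number of connected components of its geometric fibers is constant. So (A) implies its strict form, and then (F) and (C) give $(\tau)$.

Assume $(\tau)$, and suppose that the first $i$ steps form a common history at every $o$, none of them being idle at $o$. If $r_o=i$ for one $o$, then this is so for all $o$; hence $r=i$ and (C) holds.

Otherwise let $\gamma$ be the common value of $\max g_i^o$. By Proposition \ref{P:key}, $g_i\le\gamma$. Over the generic point $\eta$ of $T$, the fiber and the total space have the same local rings, and regular germs are smooth over $T$. So alternative (b) does not occur there, and $g_i=g_i^\eta$. It follows that $\max g_i=\gamma$, that the generic fiber of $C_i$ is $C_i^\eta$, and that (a) holds at every point of $C_i$. Thus $C_i$ is smooth over $T$, and its fiber at $o$ is open and closed in $C_i^o$. That fiber has $c_i(\eta)=c_i(o)$ geometric components, so it equals $C_i^o$. The common history therefore extends by one step, and we conclude by induction.
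\end{proof}

\section{Ideals and embedded varieties}\label{S:iv}

\begin{voi}
The equiresolution conditions for a family of ideals $(W\to T,I,E)$ are, by definition, those for $(W\to T,I,1,E)$. For a flat family of embedded schemes $X\subset W$ one takes $I=I(X)$ and $E=\emptyset$ \cite[7.4, 7.6]{N}. So Theorem \ref{T:main} and Corollary \ref{C:tau} apply to both. When $b=1$ the singular set is the zero set of the ideal, and the second half of $(A_o)$ is automatic. Hence such a family over a regular base satisfies (E) if and only if all the algorithmic centers of its total object are smooth over the base.
\end{voi}

\end{document}
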